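\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf Mixed Electoral Equilibria under Majority Rule:\\ Beyond Three Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multidimensional Downsian model, in which two candidates choose policies so as to win a majority of a finite electorate. Pure equilibria rarely exist. Duggan \cite{duggan} proved that a mixed equilibrium exists when there are three voters, and left the general case open. We show that the general answer is negative. In every dimension $d\ge2$, and for every sufficiently large odd number of voters, there are analytic, strictly concave utilities for which every mixed strategy can be defeated with probability above $51\%$. This holds whether indifferent voters toss coins, abstain or are treated by any other anonymous rule. In high dimension the utilities may be quadratic. For Euclidean preferences with no three ideal points collinear, we prove that the game has a value in every dimension and under every tie-breaking rule. Finally, in the plane such an electorate admits an exact mixed equilibrium, for any odd number of voters.
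\end{abstract}

\section{Introduction}

In the spatial model of Hotelling \cite{hotelling} and Downs \cite{downs}, two candidates announce policies, each voter supports the policy she prefers, and the majority decides. On a line, both candidates choose the median voter's ideal point. With two or more issues there is usually no such equilibrium: Plott \cite{plott} showed that a policy can escape defeat only under very restrictive symmetry conditions.

The natural response is to let the candidates randomise. A good deal is known about where mixed equilibria must lie \cite{mckelvey,bdl}. Their existence is a separate matter, because a candidate's payoff jumps whenever a pivotal voter changes sides. Duggan \cite{duggan} proved existence for three voters, and showed by a nine-voter example that his sufficient condition can fail in larger electorates. Duggan and Jackson \cite{dj} obtained existence by letting the behaviour of indifferent voters be determined as part of the equilibrium. Barelli, Govindan and Wilson \cite{bgw} obtained it for suitable tie-breaking rules and generic preferences, when the dimension exceeds the number of voters or the electorate is sufficiently large. These results leave the basic question open. If an odd number of voters have smooth, strictly concave utilities, and toss fair coins when indifferent, must the candidates have a mixed equilibrium?

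Our starting point is an idea from a different setting. In their study of multicandidate competition on a line under scoring rules, Cahan, McCabe-Dansted and Slinko \cite[Lemma~3.10 and Theorem~4.3]{cms} compare a candidate's payoff with the average of the payoffs from two opposite infinitesimal moves. When exactly two candidates are tied, these quantities agree. For larger ties they may differ, and the sign of the difference can rule out an equilibrium. We make the same comparison for ties in the voters' preferences. The two quantities agree when one voter is indifferent. When two are indifferent, the difference depends on the directions of their utility gradients.

By choosing these directions we build an electorate for which the answer to the question is no (Theorem~\ref{main}). The game has no equilibrium and no value: whatever mixed strategy a candidate adopts, some policy defeats her with probability above $0.51$. The example is two-dimensional, which is the least possible, and one electorate serves for all anonymous tie-breaking rules. In dimension $49$ or more, quadratic utilities suffice (Theorem~\ref{quadratic}).

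When preferences are Euclidean, the gradients cannot be chosen freely, and averaging leads to existence instead. Suppose that no three ideal points are collinear. Then the game has a value for every odd number of voters, in every dimension, however ties are broken (Theorem~\ref{value}). It has an exact equilibrium under one natural rule in every dimension (Theorem~\ref{isotropic}), and under every anonymous rule in the plane (Theorem~\ref{plane}).

Section~\ref{model} sets up the game and Section~\ref{prelim} collects some tools. Section~\ref{none} contains the counterexamples. Sections~\ref{some} and~\ref{two} treat Euclidean electorates. Section~\ref{lit} compares the results with earlier work, and Section~\ref{concl} lists what remains open.

\section{The model}\label{model}

The policy space is a closed convex set $X\subseteq\R^d$ with nonempty interior, where $d\ge2$. There is an odd number $n\ge3$ of voters. Voter $i$ has a differentiable, strictly concave utility $u_i\colon\R^d\to\R$, whose maximiser is her \emph{ideal point}. For policies $x,y$, let $p(x,y)$ be the number of voters who strictly prefer $x$ to $y$, and put
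\[
M(x,y)=p(x,y)-p(y,x),\qquad T(x,y)=\{i:u_i(x)=u_i(y)\}.
\]
We say that $x$ \emph{beats} $y$ if $p(x,y)>n/2$. This is an open condition on $(x,y)$.

Two candidates choose policies simultaneously. The payoff $\pi(x,y)$ of a candidate at $x$ facing one at $y$ is her probability of winning minus her probability of losing.

\begin{defn}
A \emph{tie-breaking rule} is a Borel function $\pi$ with values in $[-1,1]$ such that $\pi(y,x)=-\pi(x,y)$, and $\pi(x,y)=1$ whenever $x$ beats $y$. It is \emph{anonymous} if $\pi(x,y)$ depends only on $p(x,y)$ and $p(y,x)$.
\end{defn}

Under the standard rule, indifferent voters toss independent fair coins. This rule is anonymous. So is the rule under which they abstain and a drawn election is decided by lot. Every anonymous rule has $\pi(x,y)=0$ when $M(x,y)=0$.

\begin{examp}\label{five}
Let two of five voters prefer $x$, let one prefer $y$, and let two be indifferent. With coin tosses $x$ wins with probability $3/4$, so $\pi(x,y)=1/2$. Now move $x$ slightly. If the move pleases both indifferent voters, it yields $1$ and the opposite move yields $-1$. If it pleases one and displeases the other, both it and its opposite yield $1$. The average of opposite moves can thus lie on either side of $\pi(x,y)$.
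\end{examp}

A mixed strategy is a Borel probability measure on $X$. We write $\pi(x,\mu)=\int\pi(x,y)\,d\mu(y)$, and use similar notation for other functions and for two mixed arguments.

\begin{defn}
A mixed strategy $\mu$ is \emph{$\epsilon$-optimal} if $\pi(x,\mu)\le\epsilon$ for all $x\in X$. It is \emph{optimal} if it is $0$-optimal.
\end{defn}

The game is zero-sum, and a candidate earns zero by copying her opponent's mixed strategy. Hence the Nash equilibria are exactly the pairs of optimal strategies. Likewise the game has a value, necessarily zero, if and only if there is an $\epsilon$-optimal strategy for every $\epsilon>0$.

\section{Preliminaries}\label{prelim}

We first describe infinitesimal moves. Strict concavity gives
\begin{equation}\label{concave}
y\ne x\ \text{ and }\ u_i(y)\ge u_i(x)\quad\Longrightarrow\quad \nabla u_i(x)\cdot(y-x)>0.
\end{equation}
In particular, if $y\neq x$ then every voter in $T(x,y)$ has a nonzero gradient at $x$. Let $e$ be a direction orthogonal to none of these gradients. For small $t>0$ no voter is indifferent between $x+te$ and $y$, and $\pi(x+te,y)$ equals
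\begin{equation}\label{move}
\pi(x^e,y):=\sgn\Bigl(M(x,y)+\sum_{i\in T(x,y)}\sgn\bigl(e\cdot\nabla u_i(x)\bigr)\Bigr).
\end{equation}
This number does not depend on the tie-breaking rule. The next statement is our analogue of \cite[Lemma~3.10]{cms}.

\begin{lemma}\label{average}
If the rule is anonymous, $x\ne y$ and $|T(x,y)|\le1$, then
\[
\pi(x^e,y)+\pi(x^{-e},y)=2\pi(x,y).
\]
\end{lemma}

\begin{proof}
If one policy beats the other, all three payoffs are equal. Otherwise $|T(x,y)|=1$ and $M(x,y)=0$, since $n$ is odd, and both sides vanish.
\end{proof}

The next two lemmas supply the voters for our counterexample. Let $V$ be a finite set of at least three points on the unit circle. We call these points \emph{vertices}, and the segments joining two of them \emph{chords}. Put
\[
\kappa=\min_{v\in V}\dist\bigl(v,\conv(V\setminus\{v\})\bigr)>0.
\]
For a linear order $\succ$ on $V$, let $K(\succ,v)=\conv\{w\in V:w\succeq v\}$. A function $u$ is \emph{strongly concave} if $u(x)+\gamma|x|^2$ is concave for some $\gamma>0$.

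\begin{lemma}\label{strict}
Let $\succ$ be a linear order on $V$ and let $0<\eta\le\kappa$. There is a real-analytic, strongly concave function $u$ on $\R^2$ that induces $\succ$ on $V$ and satisfies
\[
\dist\bigl(y,K(\succ,v)\bigr)\ge\eta\quad\Longrightarrow\quad u(y)<u(v)\qquad(v\in V,\ y\in\R^2).
\]
\end{lemma}

\begin{proof}
List the vertices as $w_1\succ w_2\succ\cdots$, and put $K_r=K(\succ,w_r)$ and $\ell(y)=\sum_r\lambda_r\dist(y,K_r)$. The value $\ell(w_s)$ involves only those $\lambda_r$ with $r<s$, so we may define $\lambda_s=(\ell(w_s)+1)/\eta$ recursively. Then $\dist(y,K_s)\ge\eta$ implies $\ell(y)\ge\ell(w_s)+1$.

The function $\ell$ is convex and Lipschitz. Its convolution $\tilde\ell$ with a sufficiently narrow Gaussian is convex, real-analytic and everywhere within $1/4$ of $\ell$. Let $u(y)=-\tilde\ell(y)-|y|^2/4$. If $\dist(y,K_s)\ge\eta$, then
\[
u(y)\le-\ell(w_s)-\tfrac34<-\ell(w_s)-\tfrac12\le u(w_s).
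\]
Taking $y=w_{s+1}$ shows that $u$ induces $\succ$.
\end{proof}

\begin{lemma}\label{tied}
Let $v,w\in V$ be distinct, and suppose that the other vertices lie at pairwise different distances from the line $vw$. Let $g,g'\in\R^2$ satisfy $g\cdot(w-v)>0$ and $g'\cdot(v-w)>0$. There is a strictly concave quadratic function $u$ such that:
\begin{enumerate}
\item[(a)] $u(v)=u(w)=0$, and $u$ takes distinct negative values at the other vertices;
\item[(b)] $\nabla u(v)$ and $\nabla u(w)$ are positive multiples of $g$ and $g'$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(y)$ be the signed distance from $y$ to the line $vw$, and put
\[
u(y)=\bigl(g\cdot(y-v)\bigr)\bigl(g'\cdot(y-w)\bigr)-\lambda h(y)^2.
\]
Then (b) holds for all $\lambda$, and (a) holds for large $\lambda$. The quadratic form $e\mapsto(g\cdot e)(g'\cdot e)$ is negative at $e=w-v$, which spans the kernel of the linear part of $h$. Hence the quadratic part of $u$ is negative definite for large $\lambda$.
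\end{proof}

\section{Electorates with no equilibrium}\label{none}

We proceed in three steps. First we prescribe how the voters compare fifty special policies. Next we show that these comparisons, with one condition on the remaining policies, exclude a value. Then we construct the voters.

The idea is as follows. The fifty policies form two classes, $A$ and $B$. Within each class, double ties like that of Example~\ref{five} make every small move costly. Between the classes, $A$ does well against $B$, but badly against slightly displaced copies of $B$. A candidate therefore wants to move away from $B$, but by less than her opponent does, and there is no smallest move.

\subsection{A pattern of ties}\label{pattern}

Choose a set $V$ of $50$ vertices on the unit circle such that:
\begin{enumerate}
\item[(G1)] no point outside $V$ lies on three chords;
\item[(G2)] for each chord, the other $48$ vertices lie at pairwise different distances from its line.
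\end{enumerate}
Almost every choice will do, since these conditions fail only on the zero sets of finitely many nonzero analytic functions of the angles.

Divide $V$ arbitrarily into classes $A=\{a_j\}$ and $B=\{b_j\}$, each indexed by the integers modulo $25$. Say that $v$ \emph{leads} $w$ if they are in the same class and the index of $w$ minus that of $v$ is one of $1,\dots,12$. We distinguish three kinds of pairs, and prescribe for each the number of indifferent voters and the margin.
\begin{center}
\begin{tabular}{llcc}
kind & pair $(v,w)$ & $|T(v,w)|$ & $M(v,w)$\\ \hline
double & $v$ leads $w$ & $2$ & $1$\\
outright & $(a_i,b_j)$, $\ i-j\equiv0,1\pmod5$ & $0$ & $1$\\
single & $(a_i,b_j)$, $\ i-j\equiv2,3,4\pmod5$ & $1$ & $0$
\end{tabular}
\end{center}
Every vertex leads $12$ vertices and is led by $12$. In the other class it has $10$ outright partners and $15$ single partners.

Each indifferent voter of a pair is also assigned a vector at each of its two vertices, which will be the direction of her gradient there. To \emph{split} a set $W\subseteq V\setminus\{v\}$ at $v$ is to choose a line through $v$, containing no other vertex, with at most $\lceil|W|/2\rceil$ points of $W$ on each side. The \emph{normal towards} $w\in W$ is the unit normal of this line that points to the side containing $w$.
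\begin{enumerate}
\item[(V1)] At each $v$, split the $12$ vertices that $v$ leads. If $v$ leads $w$, both voters of this pair are assigned, at $v$, the normal towards $w$.
\item[(V2)] At each $w$, choose for the $12$ vertices $v$ that lead $w$ pairwise disjoint open cones
\[
C_{w,v}=\{e:g_1\cdot e>0,\ g_2\cdot e>0\}\ni v-w .
\]
This is possible because the directions $v-w$ are distinct. The two voters of the pair are assigned $g_1$ and $g_2$ at $w$.
\item[(V3)] At each $a\in A$, split its $15$ single partners. The voter of a single pair $(a,b)$ is assigned the normal towards $b$ at $a$, and the vector $-b$ at $b$.
\end{enumerate}
In every case, a vector $g$ assigned at $v$ for the pair $\{v,w\}$ satisfies $g\cdot(w-v)>0$.

\begin{defn}
An electorate on $\R^d$ \emph{realises the pattern} if there are an affine map $P\colon\R^d\to\R^2$ and policies $\hat v$ with $P\hat v=v$, for $v\in V$, such that the following hold.
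\begin{enumerate}
\item[(R1)] The numbers $|T(\hat v,\hat w)|$ and $M(\hat v,\hat w)$ are those in the table.
\item[(R2)] If an indifferent voter is assigned $g$ at $v$, then for all $y$ her derivative at $\hat v$ in the direction $y-\hat v$ has the sign of $g\cdot(Py-v)$.
\item[(R3)] For every policy $y$, at least one of the following is true:
\begin{enumerate}
\item[(i)] all but at most four of the $\hat v$ beat $y$;
\item[(ii)] there is $w\in V$ such that, for every $v\in V$, each voter who strictly prefers $\hat v$ to $\hat w$ also strictly prefers $\hat v$ to $y$.
\end{enumerate}
\end{enumerate}
\end{defn}

\begin{prop}\label{gap}
Suppose that an electorate realises the pattern, that $X$ contains all the $\hat v$, and that the rule is anonymous. Then for every mixed strategy $\mu$ there is $x\in X$ with $\pi(x,\mu)>1/50$.
\end{prop}

\begin{proof}
For each $b\in B$ choose vertices $w^1,w^2$ on opposite sides of the line used at $b$ in (V1). For $0<t<1$, call the policies $(1-t)\hat b+t\hat w^1$ and $(1-t)\hat b+t\hat w^2$ the two \emph{copies} of $b$. Let $\nu_t$ give probability $3/125$ to each $\hat a$, $a\in A$, and $1/125$ to each copy of each $b\in B$. We claim that for every fixed $y\in X$ and all sufficiently small $t$,
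\begin{equation}\label{claim}
125\,\pi(y,\nu_t)\le-3.
\end{equation}
We bound the contributions to the left-hand side in three cases.

\emph{Case 1: $y=\hat a$ with $a\in A$.} The vertex $a$ leads as many vertices as lead it. By anonymity the contributions from $A$ cancel. The copies of its $10$ outright partners contribute at most $20$. Let $b$ be a single partner. Then $(n-1)/2$ voters strictly prefer $\hat b$ to $\hat a$, and for small $t$ they prefer both copies of $b$ to $\hat a$. So does the indifferent voter, by (R2), because $(-b)\cdot(w-b)>0$ for every vertex $w\ne b$. Both copies therefore beat $\hat a$. The total is at most $20-30=-10$.

\emph{Case 2: $y=\hat b$ with $b\in B$.} The outright partners contribute $-30$ and the single partners contribute $0$. Suppose that $b'$ leads $b$. Then $(n-1)/2$ voters strictly prefer $\hat b'$ to $\hat b$. By (V1), one copy of $b'$ also gains the two indifferent voters, and so beats $\hat b$. The two copies of $b'$ thus contribute at most $0$ together. The other $13$ vertices of $B$, including $b$, contribute at most $26$. The total is at most $-4$.

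\emph{Case 3: $y$ is none of the $\hat v$.} Give weight $3$ to the vertices of $A$ and weight $2$ to those of $B$. Let $U$ be the set of $v$ such that $\hat v$ does not beat $y$. If $\hat b$ beats $y$, then so do its copies for small $t$. It is therefore enough to show that $U$ has weight at most $61$, since $61-64=-3$. Under (R3)(i) the weight is at most $12$.

So let $w$ be as in (R3)(ii), and put $e=Py-w$. Consider a voter who is indifferent between $\hat w$ and some other $\hat v$, and is assigned $g$ at $w$. By \eqref{concave} and (R2), she strictly prefers $\hat v$ to $y$ unless $g\cdot e>0$. We now count the vertices $v\ne w$ in $U$.
\begin{itemize}
\item If $v$ leads $w$, then $(n-1)/2$ voters strictly prefer $\hat v$ to $\hat w$, and hence to $y$. For $v\in U$, both indifferent voters must have $g\cdot e>0$, that is, $e\in C_{w,v}$. This holds for at most one $v$.
\item If $w$ leads $v$, then $(n-3)/2$ voters strictly prefer $\hat v$ to $\hat w$. For $v\in U$, at least one indifferent voter must have $g\cdot e>0$. By (V1) this holds for at most $6$ vertices $v$.
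\item If $w\in A$ and $v$ is a single partner, then $v\in U$ requires $g\cdot e>0$ for the indifferent voter. By (V3) this holds for at most $8$ vertices $v$.
\item If $w\in B$ and $v$ is an outright partner, then $v\notin U$.
\end{itemize}
Including $w$ itself, $U$ contains at most $8$ vertices of the class of $w$. If $w\in A$, its weight is at most $3\cdot8+2\cdot(10+8)=60$. If $w\in B$, its weight is at most $2\cdot8+3\cdot15=61$. This proves \eqref{claim}.

Since $\pi$ is bounded, Fatou's lemma gives $\limsup_{k\to\infty}\pi(\mu,\nu_{1/k})\le-3/125$ for every $\mu$. As $3/125>1/50$, we have $\pi(\nu_{1/k},\mu)>1/50$ for some $k$. Some point $x$ in the support of $\nu_{1/k}$ then has $\pi(x,\mu)>1/50$.
\end{proof}

\subsection{Analytic utilities in any dimension}

In the plane the difficulty is (R3), since policies in the middle of the polygon tend to be popular. We deal with them by adding pairs of voters who cancel on $V$ but together count against the interior.

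\begin{thm}\label{main}
For every sufficiently large odd $n$, every $d\ge2$ and every policy space $X\subseteq\R^d$, there are $n$ real-analytic, strongly concave utilities, with ideal points in the interior of $X$, that have the following property. Under every anonymous tie-breaking rule, every mixed strategy is defeated by some policy with probability greater than $0.51$. In particular, the game has neither a mixed equilibrium nor a value.
\end{thm}

\begin{proof}
It suffices to realise the pattern on $\R^d$. A homothety then brings the $\hat v$ and the ideal points into the interior of $X$, and Proposition~\ref{gap} applies. We begin with $d=2$, taking $P$ to be the identity and $\hat v=v$.

\emph{Step 1: the core voters.} For each indifferent voter required by the table, take a new voter from Lemma~\ref{tied} with the assigned vectors. She is indifferent on her own pair and on no other pair of vertices. If the number of voters is now even, add any voter from Lemma~\ref{strict}. Every margin $M(v,w)$ then has the parity of $1+|T(v,w)|$, as does its prescribed value.

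We correct the margins by McGarvey's device \cite{mcgarvey}. Two voters with rankings
\[
v\succ w\succ z_1\succ\dots\succ z_{48}\qquad\text{and}\qquad z_{48}\succ\dots\succ z_1\succ v\succ w
\]
raise $M(v,w)$ by $2$ and affect no other pair. Lemma~\ref{strict} provides such voters. We obtain an odd number $n_0$ of \emph{core voters} satisfying (R1) and (R2).

\emph{Step 2: two constants.} Choose $0<\delta\le\kappa/2$ so small that any core voter who strictly prefers a vertex $v$ to a vertex $w$ also strictly prefers $v$ to every $y$ with $|y-w|<\delta$.

Call the convex hull of a nonempty subset of $V$ a \emph{hull}. There is $0<\eta\le\kappa/2$ with the following property.
\begin{enumerate}
\item[$(*)$] If $\dist(y,V)\ge\delta$, there is a point $y'\notin V$ that belongs to every hull $K$ with $\dist(y,K)<\eta$.
\end{enumerate}
Indeed, let $Y=\{y:|y|\le2,\ \dist(y,V)\ge\delta\}$. For $y'\in Y$ choose $r(y')>0$ such that every hull not containing $y'$ is at distance at least $2r(y')$ from it. Cover the compact set $Y$ by finitely many open balls with centres $y'$ and radii $r(y')$. Let $\eta$ be the least of these radii, $\kappa/2$ and $1$. For $y\in Y$, the centre of a ball containing $y$ satisfies $(*)$. For $|y|>2$ no hull is within $\eta$ of $y$, and we take $y'=y$.

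\emph{Step 3: the opposed pairs.} Consider the orders on $V$ induced by linear functions that are injective on $V$. They fall into finitely many pairs of mutually reverse orders; call these pairs \emph{types}, and let there be $m$ of them. Write $n=n_0+2N$, and assume that $N\ge mn_0$. Add $N$ pairs of voters, using each type at least $n_0$ times. Their utilities come from Lemma~\ref{strict} with the above $\eta$. These voters add no ties on $V$ and change no margins, so (R1) and (R2) persist.

\emph{Step 4: verification of (R3).} Suppose first that $|y-w|<\delta$ for some vertex $w$. We check (ii). It holds for the core voters by the choice of $\delta$. If an added voter has $v\succ w$, then $K(\succ,v)\subseteq\conv(V\setminus\{w\})$. Hence $\dist(y,K(\succ,v))\ge\kappa-\delta\ge\eta$, and she strictly prefers $v$ to $y$.

Now suppose that $\dist(y,V)\ge\delta$, and take $y'$ from $(*)$. By (G1), at most four vertices are endpoints of chords through $y'$. Let $v$ be any other vertex. We show that $v$ beats $y$, which gives (i).

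By Lemma~\ref{strict} and $(*)$, an added voter with order $\succ$ can weakly prefer $y$ to $v$ only if $y'\in K(\succ,v)$. The two hulls at $v$ belonging to one type lie on opposite sides of a line through $v$, and each meets this line only at $v$. So at most one voter in each added pair weakly prefers $y$ to $v$.

For at least one type, neither voter does. This is clear if $y'\notin\conv V$. Otherwise the line $L$ through $v$ and $y'$ contains no other vertex, since $y'$ lies on no chord at $v$. Take a nonzero linear function that is constant on $L$. Perturb it so that it becomes injective on $V$, without changing which vertices it ranks above $v$. Each of the two resulting hulls at $v$ meets $L$ only at $v$, so neither contains $y'$.

The number of voters who weakly prefer $y$ to $v$ is therefore at most $n_0+(N-n_0)=N<n/2$, as required.

\emph{Step 5: higher dimensions.} For $d>2$, let $P$ be the orthogonal projection onto $\R^2\subset\R^d$, and replace each utility $u$ by $u(Py)-|y-Py|^2$. Conditions (R1) and (R2) are unaffected. Every voter weakly prefers $Py$ to $y$, so (R3) for $y$ follows from (R3) for $Py$.
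\end{proof}

The Pareto set of this electorate is bounded, so the homothety can place all of it in the interior of $X$. The failure thus owes nothing to the boundary of the policy space.

\subsection{Quadratic utilities}

With more dimensions available, every voter can have a utility of the familiar form $-(y-c_i)^{\mathsf T}Q_i(y-c_i)$, with $Q_i$ positive definite.

\begin{thm}\label{quadratic}
If $d\ge49$, the utilities in Theorem~\ref{main} may be taken to be strictly concave quadratic functions.
\end{thm}

\begin{proof}
Arguing as in Step 5, we may assume $d=49$. Identify $\R^{49}$ with $\{y\in\R^V:\sum_vy_v=1\}$. Let the $\hat v$ be the coordinate vectors and let $Py=\sum_vy_vv$. Every $y$ has a coordinate $y_w\ge1/50$. So (R3)(ii) holds provided that each voter satisfies
\begin{equation}\label{dominate}
u(\hat v)>u(\hat w)\ \text{ and }\ y_w\ge1/50\quad\Longrightarrow\quad u(\hat v)>u(y).
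\end{equation}

For a linear order $\succ$, take $u(y)=-\sum_w\lambda_wy_w^2$ with positive coefficients such that $\lambda_w>2500\lambda_v$ whenever $v\succ w$. This utility induces $\succ$ and satisfies \eqref{dominate}.

For a voter who is to be indifferent on $\{v_1,v_2\}$, let $u^0$ be her planar utility from Lemma~\ref{tied}. List the other vertices as $v_3,\dots,v_{50}$ and put
\[
u(y)=u^0(Py)-\sum_{s=3}^{50}\lambda_sy_{v_s}^2 .
\]
Choose the $\lambda_s>0$ in turn so that $\max u^0-\lambda_s/2500<u(\hat v_r)$ for all $r<s$. Her ranking is then $v_1\sim v_2\succ v_3\succ\dots\succ v_{50}$, and \eqref{dominate} holds. The subtracted sum has zero derivative at $\hat v_1$ and $\hat v_2$, which gives (R2). Its quadratic part vanishes only along $\hat v_1-\hat v_2$, and in that direction $u^0\circ P$ is strictly concave. Hence $u$ is strictly concave.

Step 1 of the previous proof, carried out with these voters, gives (R1). Adding pairs of voters with reverse orders yields every larger odd $n$.
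\end{proof}

\section{Electorates allowing equilibria}\label{some}

We now turn to Euclidean preferences, $u_i(x)=-|x-c_i|^2$. Call such an electorate \emph{regular} if the ideal points $c_i$ are distinct, lie in $X$, and no three of them are collinear. Throughout this section the electorate is regular. Let $H\subseteq X$ be the convex hull of the ideal points. Every voter weakly prefers the point of $H$ nearest to $x$ to $x$ itself.

Put $\beta(x,y)=1$ if $x$ beats $y$, and $\beta(x,y)=-1$ otherwise. Our first lemma is a standard limiting argument; compare \cite{sz,dj}.

\begin{lemma}\label{limit}
There is a probability measure $\mu$ on $H$ with $\beta(x,\mu)\le0$ for all $x\in\R^d$.
\end{lemma}

\begin{proof}
Let $F_k$ be a finite $1/k$-dense subset of $H$. The symmetric zero-sum game on $F_k$ with payoff $\sgn M\ge\beta$ has an optimal strategy $\mu_k$. Passing to a subsequence, let $\mu_k\to\mu$ weakly. Given $x\in H$, take $x_k\in F_k$ with $x_k\to x$. Then $\delta_{x_k}\otimes\mu_k\to\delta_x\otimes\mu$ weakly. As $\beta$ is bounded and lower semicontinuous,
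\[
\beta(x,\mu)\le\liminf_k\beta(x_k,\mu_k)\le0 .
\]
For $x\notin H$, replacing $x$ by the nearest point of $H$ cannot decrease $\beta(x,y)$.
\end{proof}

Fix such a $\mu$. Lemma~\ref{average} suggests averaging over all directions. With $e$ uniform on the unit sphere, define
\[
\pi^\circ(x,y)=\Ex\,\pi(x^e,y)\quad(x\ne y),\qquad\pi^\circ(x,x)=0.
\]
Under $\pi^\circ$, indifferent voters decide as if one platform had been displaced slightly in a random direction. It does not matter which platform this is, as we now show. The pattern of Section~\ref{pattern} was designed to break this symmetry.

\begin{lemma}\label{reflect}
The function $\pi^\circ$ is a tie-breaking rule.
\end{lemma}

\begin{proof}
Only antisymmetry needs proof. Let $x\neq y$, and let $R$ be the linear reflection in $(x-y)^\perp$. If $i\in T(x,y)$, then $c_i$ lies on the bisector of $x$ and $y$, so $R(c_i-x)=c_i-y$. By \eqref{move}, $\pi(y^{-Re},x)=-\pi(x^e,y)$. Since $-Re$ is uniform, the claim follows.
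\end{proof}

The next lemma is the main step. The delicate case is an atom at an ideal point, because one voter then objects to every move.

\begin{lemma}\label{atoms}
For every $x\in\R^d$ we have $\pi^\circ(x,\mu)\le0$. The inequality is strict if $\mu(\{x\})>0$.
\end{lemma}

\begin{proof}
Put $\alpha=\mu(\{x\})$. The hyperplanes $(c_i-x)^\perp$, for $c_i\ne x$, cut the unit sphere into open \emph{chambers}. Two chambers are \emph{adjacent} if exactly one of these hyperplanes separates them. Any two chambers are joined by a chain of adjacent ones. The quantities
\[
\sigma_i(e)=\sgn\bigl(e\cdot(c_i-x)\bigr),\qquad S(e)=\sum_i\sigma_i(e),\qquad f(e)=\int_{y\ne x}\pi(x^e,y)\,d\mu(y)
\]
are constant on each chamber $C$, and $S(-C)=-S(C)$. By \eqref{move},
\begin{equation}\label{mono}
\sigma_i(C)\le\sigma_i(C')\text{ for all }i\quad\Longrightarrow\quad f(C)\le f(C').
\end{equation}
Let $\iota=1$ if $x$ is an ideal point, and $\iota=0$ otherwise. For $e\in C$ and small $t>0$ we have $\beta(x+te,x)=\sgn(S(C)-\iota)$. Letting $t\downarrow0$ in $\beta(x+te,\mu)\le0$, we get by dominated convergence
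\begin{equation}\label{local}
f(C)\le-\alpha\sgn\bigl(S(C)-\iota\bigr).
\end{equation}
Now $\pi^\circ(x,\mu)=\frac12\Ex[f(e)+f(-e)]$. It therefore suffices to prove that $f(C)+f(-C)\le0$ for every chamber, and that $f(C)+f(-C)\le-2\alpha$ for some chamber.

\emph{Case 1: $\iota=0$.} The first assertion follows by adding \eqref{local} for $C$ and $-C$. The values of $S$ are odd, so a chain from a chamber to its opposite contains adjacent chambers $C,C'$ with $S(C)<0<S(C')$. The voters whose signs differ between them have ideal points on one line through $x$, so there are at most two. Since $S$ increases from $C$ to $C'$, no sign decreases. Hence $f(C)\le f(C')\le-\alpha$, by \eqref{mono} and \eqref{local}. Also $f(-C)\le-\alpha$, since $S(-C)>0$.

\emph{Case 2: $\iota=1$.} The values of $S$ are even. Each line through $x$ contains at most one other ideal point, so adjacent chambers differ in exactly one sign, and their values of $S$ differ by $2$. If $S(C)\ne0$, adding \eqref{local} for $C$ and $-C$ again gives $f(C)+f(-C)\le0$.

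Suppose that $S(C)=0$. Then \eqref{local} gives only $f(C)\le\alpha$ and $f(-C)\le\alpha$. However, if such a chamber is adjacent to a chamber $C'$ with $S(C')=2$, its value of $f$ is at most $f(C')\le-\alpha$. Every neighbour of $C$ has $S=\pm2$, so at least one of $C$ and $-C$ has a neighbour with $S=2$. Thus $f(C)+f(-C)\le0$.

Finally, some chamber has $S>0$. Follow a chain from it to its opposite, and stop at the first negative value of $S$. The last three values are $2,0,-2$. Let $C$ be the middle chamber. Both $C$ and $-C$ have a neighbour with $S=2$, so $f(C)+f(-C)\le-2\alpha$.
\end{proof}

\begin{thm}\label{isotropic}
For a regular Euclidean electorate in any dimension $d\ge2$, the measure $\mu$ has no atoms, and $(\mu,\mu)$ is an equilibrium under the rule $\pi^\circ$.
\end{thm}

\begin{proof}
By Lemma~\ref{atoms}, $\mu$ is optimal. By Lemma~\ref{reflect}, $\int\pi^\circ(x,\mu)\,d\mu(x)=0$. The integrand is nonpositive, and negative at any atom, so there are no atoms.
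\end{proof}

Since $\mu$ has no atoms, it can be smoothed at little cost. Smoothing makes the tie-breaking rule irrelevant.

\begin{thm}\label{value}
For a regular Euclidean electorate in any dimension $d\ge2$ and any $\epsilon>0$, there is a mixed strategy that is $\epsilon$-optimal under every tie-breaking rule. In particular, the game has a value.
\end{thm}

\begin{proof}
Let $\xi$ be uniform on the unit ball. We first show that, for $x\ne y$ and $r>0$,
\begin{equation}\label{swap}
\bigl|\Ex\,\beta(x,y+r\xi)-\Ex\,\beta(x+r\xi,y)\bigr|\le\omega\bigl(r/|x-y|\bigr),
\end{equation}
where $\omega$ is a nondecreasing function that depends only on $d$ and tends to $0$ at $0$.

For $|y'-y|<|x-y|$, let $\Phi(y')$ be the reflection of $y$ in the bisector of $x$ and $y'$. The pairs $(x,y')$ and $(\Phi(y'),y)$ have the same bisector, and $y$ is on the same side of it as $y'$. Hence $\beta(x,y')=\beta(\Phi(y'),y)$. The map $\Phi$ is smooth and satisfies $|\Phi(y')-x|=|y'-y|$, so its derivative at $y$ is orthogonal. For small $r$ it therefore maps the ball of radius $r$ about $y$ diffeomorphically onto the ball of radius $r$ about $x$, and its absolute Jacobian tends uniformly to $1$ as $r\to0$. Thus the total variation distance between the laws of $\Phi(y+r\xi)$ and $x+r\xi$ tends to $0$. The construction commutes with similarities, so this distance depends only on $d$ and $r/|x-y|$. This proves \eqref{swap}.

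Now draw $y$ from $\mu$ independently of $\xi$, and let $\mu_r$ be the law of the point $z$ of $H$ nearest to $y+r\xi$. Fix $x\in X$ and a rule $\pi$. Almost surely no voter is indifferent between $x$ and $y+r\xi$. In that event either $x$ beats $y+r\xi$, or else $y+r\xi$ beats $x$ and so does $z$. Hence $\pi(x,z)\le\beta(x,y+r\xi)$ almost surely. For any $\rho>0$, \eqref{swap} now gives
\[
\pi(x,\mu_r)\le\Ex\,\beta(x+r\xi,\mu)+\omega(r/\rho)+2\mu\{y:|y-x|<\rho\}.
\]
The first term is nonpositive by Lemma~\ref{limit}. Since $\mu$ has compact support and no atoms, we can choose $\rho$ so that the last term is at most $\epsilon/2$ for all $x$. Then we choose $r$ with $\omega(r/\rho)\le\epsilon/2$.
\end{proof}

\section{The two-dimensional case}\label{two}

In the plane, a given policy has only finitely many double ties. This yields an exact equilibrium under the standard rule.

\begin{thm}\label{plane}
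For a regular Euclidean electorate in the plane, with any odd number of voters, there is an atomless strategy $\mu$ such that $(\mu,\mu)$ is an equilibrium under every anonymous tie-breaking rule.
\end{thm}

\begin{proof}
Take $\mu$ from Theorem~\ref{isotropic} and fix $x\in X$. If $y\ne x$ and two voters $i,j$ belong to $T(x,y)$, then $y$ is the reflection of $x$ in the line $c_ic_j$. There are finitely many such $y$, and together with $x$ they form a $\mu$-null set. For every other $y$, Lemma~\ref{average} gives $\pi(x,y)=\pi^\circ(x,y)$. Hence $\pi(x,\mu)=\pi^\circ(x,\mu)\le0$.
\end{proof}

\section{Related Literature}\label{lit}

The closest work is that of Duggan \cite{duggan}. His nine-voter example violates a sufficient condition for existence. Theorem~\ref{main} shows that existence itself fails, so his three-voter theorem cannot be extended to all electorates by any method. Theorem~\ref{plane} does reach every odd number of voters, for regular Euclidean preferences in the plane. Kramer's earlier existence theorem \cite{kramer} concerns a continuum of voters and candidates who maximise votes.

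Duggan and Jackson \cite{dj} treat the voters as players, in the spirit of the endogenous sharing rules of Simon and Zame \cite{sz}. Theorem~\ref{main} shows that such freedom is needed: in our example, no rule that treats the candidates equally and only counts preferences supports an equilibrium.

Barelli, Govindan and Wilson \cite{bgw} give conditions under which a majority game has a value that does not depend on the tie-breaking rule. As noted above, their conditions hold for generic preferences when the dimension exceeds the number of voters or the electorate is sufficiently large. Theorem~\ref{main} shows that a large electorate with smooth concave utilities is not enough by itself. Theorem~\ref{value} is confined to Euclidean preferences, but it imposes no relation between $n$ and $d$, and its exceptional configurations are explicit.

Sion and Wolfe \cite{sw} gave the classical example of a discontinuous game on the unit square without a value. There, too, one player profits by moving arbitrarily close to a discontinuity. Small random displacements are a familiar tool in existence proofs for discontinuous games; see Dasgupta and Maskin \cite{dm}. The comparison of opposite moves that guides both of our arguments is taken from Cahan, McCabe-Dansted and Slinko \cite{cms}, whose paper deals with pure equilibria on a line. The adjustment of margins by pairs of voters is due to McGarvey \cite{mcgarvey}.

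\section{Conclusion}\label{concl}

Mixed strategies do not always restore equilibrium in the multidimensional Downsian model. With smooth, strictly concave utilities the game can fail even to have a value, already with two issues. With regular Euclidean preferences it always has a value, and in the plane it has an equilibrium. The difference lies in how two indifferent voters respond to small moves. For Euclidean voters, the angle between their gradients is the same at both platforms. For general voters it need not be.

Several questions are not settled here. Our counterexamples use many voters, and we do not know whether five suffice. They also rely on exact indifferences, so they do not show that equilibrium fails on an open set of electorates. For regular Euclidean electorates with $d\ge3$, we have proved exact existence under $\pi^\circ$, but only the existence of a value under independent coin tosses. Euclidean electorates with repeated or collinear ideal points also lie outside our results.

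\begin{thebibliography}{99}

\bibitem{bdl} J. S. Banks, J. Duggan and M. Le Breton, Bounds for mixed strategy equilibria and the spatial model of elections, \emph{Journal of Economic Theory} 103 (2002), 88--105.

\bibitem{bgw} P. Barelli, S. Govindan and R. Wilson, Competition for a majority, \emph{Econometrica} 82 (2014), 271--314.

\bibitem{cms} D. Cahan, J. McCabe-Dansted and A. Slinko, Nonconvergent electoral equilibria under scoring rules: beyond plurality, arXiv:1301.0152 (2013).

\bibitem{dm} P. Dasgupta and E. Maskin, The existence of equilibrium in discontinuous economic games, I: Theory, \emph{Review of Economic Studies} 53 (1986), 1--26.

\bibitem{downs} A. Downs, \emph{An Economic Theory of Democracy}, Harper, New York, 1957.

\bibitem{duggan} J. Duggan, Equilibrium existence for zero-sum games and spatial models of elections, \emph{Games and Economic Behavior} 60 (2007), 52--74.

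\bibitem{dj} J. Duggan and M. O. Jackson, Mixed strategy equilibrium and deep covering in multidimensional electoral competition, working paper, 2005.

\bibitem{hotelling} H. Hotelling, Stability in competition, \emph{Economic Journal} 39 (1929), 41--57.

\bibitem{kramer} G. Kramer, Existence of electoral equilibrium, in P. Ordeshook (ed.), \emph{Game Theory and Political Science}, NYU Press, New York, 1978.

\bibitem{mcgarvey} D. C. McGarvey, A theorem on the construction of voting paradoxes, \emph{Econometrica} 21 (1953), 608--610.

\bibitem{mckelvey} R. D. McKelvey, Covering, dominance, and institution-free properties of social choice, \emph{American Journal of Political Science} 30 (1986), 283--314.

\bibitem{plott} C. R. Plott, A notion of equilibrium and its possibility under majority rule, \emph{American Economic Review} 57 (1967), 787--806.

\bibitem{sz} L. K. Simon and W. R. Zame, Discontinuous games and endogenous sharing rules, \emph{Econometrica} 58 (1990), 861--872.

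\bibitem{sw} M. Sion and P. Wolfe, On a game without a value, in \emph{Contributions to the Theory of Games III}, Princeton University Press, 1957, 299--306.

\end{thebibliography}

\end{document}
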